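\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ball}{\mathscr{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hardy inequalities and paramagnetism for Pauli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pauli operator, magnetic Hardy inequality, paramagnetic conjecture}

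\begin{abstract}
A magnetic field improves the Hardy inequality for a spinless particle. We study when such an improvement survives the coupling to the spin. Our main result identifies, in every dimension $n\geq2$, the potentials for which the paramagnetic conjecture of Hogreve, Schrader and Seiler is true: no magnetic field raises the ground state energy of the Pauli operator if and only if the logarithm of the non-magnetic ground state is superharmonic on every plane. This covers the hydrogen atom and all convex potentials. We also show that, in the presence of spin, no regular field improves the constant in the classical Hardy inequality, and none improves any Hardy inequality on a simply connected planar domain.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{\bf The background}
For $n\geq 2$ no non-negative term can be added to the weight in the inequality
\begin{equation}\label{clas}
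\int_{\R^n}|\nabla u|^2\,dx\ \geq\ \frac{(n-2)^2}{4}\int_{\R^n}\frac{|u|^2}{|x|^2}\,dx,\qquad u\in C_0^\infty(\R^n).
\end{equation}
This changes when the Dirichlet integral is replaced by the magnetic form
$$
Q_A[u]=\int |(i\nabla+A)u|^2\,dx .
$$
Laptev and Weidl \cite{lw} discovered that a magnetic field $B=\nabla\times A$ produces a Hardy inequality in the plane. Cazacu and Krej\v{c}i\v{r}\'{\i}k \cite{ck} showed that in any dimension a smooth non-zero field adds a multiple of $(1+|x|^2\log^2|x|)^{-1}$ to the weight in \eqref{clas}. Recently Kova\v{r}\'{\i}k and Rossaro \cite{kr} proved that
\begin{equation}\label{kr}
Q_A[u]\ \geq\ C_B\int_{\R^2}\frac{|u|^2}{|x|^2(1+\log^2|x|)}\,dx
\end{equation}
for every non-zero $B\in L^p_\loc(\R^2)$, $p>1$, and that the power of the logarithm is optimal. All these bounds express diamagnetism: without spin, a magnetic field raises the energy.

The kinetic energy of an electron, however, is not $Q_A$ but the Pauli form
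\begin{equation}\label{pauli}
P_A[\psi]=\int\Big|\sum_{j=1}^n\gamma_j\,(i\partial_j+A_j)\,\psi\Big|^2dx .
\end{equation}
Here $\gamma_1,\dots,\gamma_n$ are Hermitian matrices of size $N=2^{\lfloor n/2\rfloor}$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$, and $\psi$ takes values in $\C^N$. The form $P_A$ differs from $Q_A$ by the Zeeman term, which competes with the diamagnetic gain. For localized fields in the plane this term destroys \eqref{kr}, as was shown by Weidl \cite{w}; see also \cite{fmv}. In $\R^3$, for fields in $L^{3/2}$ without zero modes, a Hardy inequality holds with a field dependent constant \cite{bel}.

Which of the two effects prevails in general is an old problem. Given an electric potential $V$, put
\begin{equation}\label{energy}
E(A,V)=\inf\Big\{P_A[\psi]+\int_{\R^n}V|\psi|^2dx:\ \psi\in C_0^\infty(\R^n,\C^N),\ \|\psi\|_2=1\Big\}.
\end{equation}
The \emph{paramagnetic conjecture}, made by Hogreve, Schrader and Seiler \cite{hss} in 1978, asserts in its zero temperature form that
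\begin{equation}\label{para}
E(A,V)\ \leq\ E(0,V).
\end{equation}
Lieb proved \eqref{para} for constant fields, see \cite{ahs}, and Avron and Seiler \cite{ase} treated some further special fields. Avron and Simon \cite{asi} then used the Aharonov--Bohm effect to construct a pair $(A,V)$ for which \eqref{para} is false. Asymptotic versions and more counterexamples were given by Erd\H{o}s \cite{e}. As far as we know, it has remained unknown whether \eqref{para} holds for all fields even for the hydrogen atom or the harmonic oscillator.

Two questions are considered here. For which potentials is \eqref{para} true for \emph{every} magnetic field? And can a field, however strong or oscillating, improve a Hardy inequality once the spin is taken into account?

We answer the first question by a necessary and sufficient condition, Theorem \ref{thm-main}. The answer to the second one is negative for \eqref{clas}, and for every weight on a simply connected planar domain; see Theorems \ref{thm-hardy} and \ref{thm-plane}. Nothing is assumed about the size, the sign or the growth of the field. We only require that $A$ be \emph{regular}, by which we mean that
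\begin{equation}\label{regular}
|A|\in L^q_\loc\quad\text{for some}\quad q>n .
\end{equation}
Each field covered by \eqref{kr} has such a vector potential \cite[Lemma 2.1]{kr}.

The idea of using an index to bound Dirac eigenvalues uniformly in the gauge field is due to Vafa and Witten \cite{vw}. Sharp estimates obtained by twisting with a second spinor bundle are known in geometry from the work of Llarull \cite{ll} and Herzlich \cite{he}. We apply these ideas to Witten's deformation \cite{wi} of the de Rham operator, built from the ground state of $-\Delta+V$. Its index provides a zero mode consisting of forms of \emph{even} degree, and this parity is what makes the resulting condition necessary as well as sufficient.

\subsubsection*{\bf Notation}
We write $r=|x|$ and $\ball_R=\{x: |x|<R\}$. A subscript $c$, as in $H^1_c$, indicates compact support. Scalar products are linear in the second entry. We fix $\chi\in C_0^\infty(\ball_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\ball_1$, and put $\chi_R=\chi(\cdot/R)$.

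We often use the following consequence of Rellich's theorem. If $w\in L^p(\R^n)$, $p>n/2$, is supported in a ball $\ball$, then multiplication by $|w|^{1/2}$ is compact from $H^1(\ball)$ to $L^2$, and for every $\eps>0$
\begin{equation}\label{rellich}
\int|w|\,|u|^2dx\ \leq\ \eps\|\nabla u\|_{L^2(\ball)}^2+C_\eps\|u\|^2_{L^2(\ball)} .
\end{equation}
In particular, for regular $A$ and $V\in L^p_\loc$, the space $C_0^\infty$ may be replaced by $H^1_c$ in \eqref{energy}. By Fatou's lemma the same is true in Hardy inequalities with non-negative weights.

\subsection{\bf Main results}
We consider potentials that have a bound state.

\begin{assumption}\label{ass-V}
The function $V$ is real, $V\in L^p_\loc(\R^n)$ for some $p>n/2$, and
$$
E(0,V)<\liminf_{|x|\to\infty}V(x)\leq+\infty .
$$
\end{assumption}

Then $E(0,V)$ is a simple isolated eigenvalue of the scalar operator $-\Delta+V$, with a continuous normalized eigenfunction $f>0$, see \cite{s}. By elliptic regularity $f\in W^{2,p}_\loc$. Hence $|\nabla f|\in L^{2p}_\loc$ and $\log f\in W^{2,p}_\loc$.

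For a real function $h\in W^{2,p}_\loc(\R^n)$ let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of its Hessian. We call $h$ \emph{$2$-convex} if
\begin{equation}\label{two-convex}
\lambda_1(x)+\lambda_2(x)\geq0\qquad\text{for a.e. }x .
\end{equation}
Equivalently, $h$ is subharmonic on every two-dimensional affine plane, cf.~\cite{hl}.

\begin{theorem}[\bf Paramagnetic inequality]\label{thm-main}
Let $n\geq2$, let $V$ satisfy Assumption \ref{ass-V}, and let $f$ be the ground state of $-\Delta+V$. The following statements are equivalent.
\begin{enumerate}
\item $E(A,V)\leq E(0,V)$ for every regular $A$.
\item $E(A,V)\leq E(0,V)$ for every $A\in C_0^\infty(\R^n,\R^n)$.
\item The function $h=-\log f$ is $2$-convex.
\end{enumerate}
If the inequality in \eqref{two-convex} is strict almost everywhere, then $E(A,V)<E(0,V)$ for every regular $A$ with non-zero magnetic field.
\end{theorem}

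\begin{remark}[\bf Examples]
Condition (3) holds for the Coulomb potential, with strict inequality. Thus \emph{every non-zero regular magnetic field lowers the ground state energy of the hydrogen atom.} The condition also holds for convex potentials, and for radial non-decreasing potentials in the plane. It fails for symmetric double wells whose barrier lies above the ground state energy. See Section \ref{sec-examples}.
\end{remark}

The formal optimizer of \eqref{clas} is $r^{-(n-2)/2}$, and $\log r$ satisfies \eqref{two-convex} with equality. The classical Hardy inequality therefore lies exactly on the border of the paramagnetic class.

\begin{theorem}[\bf Hardy inequality in dimension $n\geq3$]\label{thm-hardy}
Let $n\geq3$, let $A$ be regular, and let $\rho\geq0$ be a radial measurable function. If
\begin{equation}\label{hardy-n}
P_A[\psi]\ \geq\ \int_{\R^n}\Big(\frac{(n-2)^2}{4|x|^2}+\rho\Big)|\psi|^2\,dx\qquad\forall\,\psi\in C_0^\infty(\R^n,\C^N),
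\end{equation}
then $\rho=0$ almost everywhere. In particular, the Hardy constant of a Pauli form never exceeds $(n-2)^2/4$.
\end{theorem}

In the plane we can handle arbitrary weights, and the two spin components separately. With $\partial_j^A=\partial_j-iA_j$ and the standard Pauli matrices we have $P_A[\psi]=P_A^+[\psi_1]+P_A^-[\psi_2]$, where
\begin{equation}\label{P-pm}
P_A^\pm[u]=\int|(\partial^A_1\pm i\partial_2^A)u|^2\,dx=Q_A[u]\mp\int B|u|^2\,dx .
\end{equation}
The last expression is used only when $B\in L^1_\loc$.

\begin{theorem}[\bf Hardy inequalities in the plane]\label{thm-plane}
Let $\Omega\subseteq\R^2$ be a simply connected domain and let $A$ be regular in $\Omega$. Suppose that $\rho_+,\rho_-\geq0$ are measurable and that
\begin{equation}\label{hardy-pm}
P_A^\pm[u]\ \geq\ \int_\Omega\rho_\pm\,|u|^2\,dx\qquad\forall\,u\in C_0^\infty(\Omega).
\end{equation}
Then
\begin{equation}\label{hardy-mean}
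\int_\Omega|\nabla u|^2\,dx\ \geq\ \int_\Omega\sqrt{\rho_+\rho_-}\ |u|^2\,dx\qquad\forall\,u\in C_0^\infty(\Omega).
\end{equation}
\end{theorem}

Taking $\rho_+=\rho_-$, we see that each Hardy weight of $P_A$ is a Hardy weight of the Dirichlet Laplacian, with the same constant. On $\R^2$, therefore, the Pauli form of a regular field satisfies no Hardy inequality at all.

\begin{remark}[\bf Optimality of the hypotheses]
Theorem \ref{thm-plane} fails on $\R^2\setminus\{0\}$, by the Aharonov--Bohm inequality of \cite{lw}. It also fails if $q=2$ is allowed in \eqref{regular}. One of the singular fields of \cite{kr} is a counterexample, see Section \ref{sec-singular}.
\end{remark}

The choice $\rho_\pm=\rho\mp B$ gives a converse of the diamagnetic inequality for the spinless form.

\begin{corollary}\label{cor-spinless}
Let $\Omega$ and $A$ be as in Theorem \ref{thm-plane}, with $B\in L^1_\loc(\Omega)$. If $\rho\geq|B|$ and $Q_A[u]\geq\int\rho|u|^2dx$ on $C_0^\infty(\Omega)$, then
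$$
\int_\Omega|\nabla u|^2\,dx\ \geq\ \int_\Omega\sqrt{\rho^2-B^2}\ |u|^2\,dx\qquad\forall\,u\in C_0^\infty(\Omega).
$$
\end{corollary}

\subsubsection*{\bf Outline of the paper}
Section \ref{sec-zero} constructs the zero modes which serve as test functions. Theorem \ref{thm-main} is proved in Section \ref{sec-para}, and Theorems \ref{thm-hardy} and \ref{thm-plane} in Section \ref{sec-hardy}. Section \ref{sec-application} contains applications to Dirichlet eigenvalues.

\section{\bf Zero modes}\label{sec-zero}

We begin with the algebraic setting. Let $\Lambda=\bigoplus_{k=0}^n\Lambda^k$ be the complexified exterior algebra of $\R^n$, and let $\Lambda^{\rm ev}$ and $\Lambda^{\rm odd}$ be its even and odd parts. Denote by $a_j^*$ the exterior multiplication by $dx_j$ and by $a_j$ its adjoint. The $2n$ Hermitian matrices
$$
\Gamma_j=-i(a_j^*-a_j),\qquad \Theta_j=a_j^*+a_j
$$
anticommute, have square one, and exchange $\Lambda^{\rm ev}$ with $\Lambda^{\rm odd}$. Put
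$$
\D_A=\sum_j\Gamma_j\,(i\partial_j+A_j).
$$
Every irreducible Hermitian representation of the Clifford relations is unitarily equivalent to $(\gamma_j)$ or to $(-\gamma_j)$. By splitting $(\Gamma_j)$ into irreducible parts we identify $\omega\in H^1_c(\R^n,\Lambda)$ with finitely many $\psi_l\in H^1_c(\R^n,\C^N)$ such that
\begin{equation}\label{split}
|\omega|^2=\sum_l|\psi_l|^2,\qquad \|\D_A\omega\|_2^2=\sum_lP_A[\psi_l].
\end{equation}
Note also that $\|\D_0\omega\|_2=\|\nabla\omega\|_2$.

\begin{assumption}\label{ass-h}
The function $h\in W^{2,p}_\loc(\R^n)$, $p>n/2$, is $2$-convex, $f=e^{-h}$ belongs to $L^2(\R^n)$, and there is $c>0$ such that
$$
U:=|\nabla h|^2-\Delta h\ \geq\ c\qquad\text{outside a ball}.
$$
\end{assumption}

This assumption is in force until the end of the section. Derivatives of $h$ are denoted by subscripts. We have $|\nabla h|\in L^{2p}_\loc$, and the function $w_0=(c-U)_+$ lies in $L^p_c$. Define
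$$
S=\sum_jh_j\Theta_j,\qquad T_A=\D_A+S,\qquad M=2\sum_{j,k}h_{jk}\,a_j^*a_k .
$$
The matrix $M$ preserves the degree. It vanishes on $\Lambda^0$, and its eigenvalues on $\Lambda^k$ are $2(\lambda_{j_1}+\dots+\lambda_{j_k})$ with $j_1<\dots<j_k$. Since \eqref{two-convex} forces $\lambda_2\geq0$, we have
\begin{equation}\label{M-pos}
M\geq0\quad\text{on }\Lambda^k\text{ for every }k\neq1,\quad\text{and in particular on }\Lambda^{\rm ev}.
\end{equation}

\begin{lemma}\label{lem-square}
Let $A$ be regular. For all $\omega\in H^1_c(\R^n,\Lambda)$,
\begin{equation}\label{square}
\|T_A\omega\|_2^2=\|\D_A\omega\|_2^2+\int\big(U|\omega|^2+\langle\omega,M\omega\rangle\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We have $S^2=|\nabla h|^2$. Since each $\Gamma_j$ anticommutes with $S$, the vector potential drops out of the mixed term:
$$
\D_AS+S\D_A=\sum_{j,k}i\Gamma_j\Theta_k\,h_{jk}=\sum_{j,k}h_{jk}\,(a_j^*a_k-a_ja_k^*)=M-\Delta h .
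$$
This gives \eqref{square} for smooth $\omega$. The general case follows by density and \eqref{rellich}.
\end{proof}

For $A=0$ we recover Witten's operator. Indeed, with
$$
Z_j=\partial_j+h_j,\qquad Z_j^*=-\partial_j+h_j,
$$
we have $T_0=d_h+d_h^*$, where $d_h=\sum_ja_j^*Z_j=f\,d\,f^{-1}$ and $d_h^*=\sum_ja_jZ_j^*=f^{-1}d^*f$. For scalar $u\in H^1_c$, identity \eqref{square} becomes the ground state representation
\begin{equation}\label{gsr}
\int\big(|\nabla u|^2+U|u|^2\big)\,dx=\sum_j\|Z_ju\|_2^2=\int f^2\,|\nabla(u/f)|^2\,dx .
\end{equation}

By a \emph{zero mode} of $T_A$ we mean a non-zero $\omega\in L^2\cap H^1_\loc(\R^n,\Lambda^{\rm ev})$ with $T_A\omega=0$.

\begin{lemma}\label{lem-energy}
Let $A$ be regular and let $\omega$ be a zero mode of $T_A$. Then
\begin{equation}\label{cutoff}
\lim_{R\to\infty}\Big(\|\D_A(\chi_R\omega)\|_2^2+\int\chi_R^2\big(U|\omega|^2+\langle\omega,M\omega\rangle\big)\,dx\Big)=0 .
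\end{equation}
Moreover,
\begin{equation}\label{virial}
\int\big(|\nabla h|^2|\omega|^2+U|\omega|^2+\langle\omega,M\omega\rangle\big)\,dx=0,
\end{equation}
and each of the three terms is integrable.
\end{lemma}

\begin{proof}
Since $|T_A(\chi_R\omega)|=|\nabla\chi_R|\,|\omega|$, equation \eqref{cutoff} follows from \eqref{square}. The negative part of $U$ lies in $L^p_c$, and $|\D_A\omega|=|S\omega|=|\nabla h||\omega|$. Hence \eqref{cutoff}, \eqref{M-pos} and Fatou's lemma give the integrability. Dominated convergence then gives \eqref{virial}.
\end{proof}

\begin{lemma}\label{lem-index}
Let $T$ be the closure of $T_0$ on $H^1_c(\R^n,\Lambda^{\rm ev})$, as an operator from $L^2(\R^n,\Lambda^{\rm ev})$ to $L^2(\R^n,\Lambda^{\rm odd})$. Then the domain of $T$ is continuously embedded in $H^1$, and $T$ is a Fredholm operator of positive index.
\end{lemma}

\begin{proof}
By \eqref{square} and \eqref{M-pos},
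$$
\|\nabla\omega\|_2^2+c\|\omega\|_2^2\ \leq\ \|T\omega\|_2^2+\int w_0|\omega|^2dx .
$$
With \eqref{rellich} this yields $\|\omega\|_{H^1}\leq C(\|T\omega\|_2+\|\omega\|_{L^2(\ball)})$ on the domain of $T$, for a fixed ball $\ball$. By Rellich's theorem $T$ has closed range and finite-dimensional kernel. The kernel contains $f$, because $\|T_0(\chi_Rf)\|_2\to0$. It remains to prove that $T$ is onto.

Let $\eta\in L^2(\R^n,\Lambda^{\rm odd})$ be orthogonal to the range, so that $\D_0\eta=-S\eta$ in the sense of distributions. If $\eta\in L^t_\loc$ with $t\geq2$, then ellipticity of $\D_0$ gives $\eta\in W^{1,s}_\loc$ with $\frac1s=\frac1t+\frac1{2p}$. Since $2p>n$, finitely many applications of the Sobolev embedding lead to $\eta\in H^1_\loc$.

For $\xi\in H^1_c$ we have $\langle d_h\xi,d_h^*\xi\rangle=\langle d(\xi/f),d^*(f\xi)\rangle=0$. Therefore
$$
\|d_h(\chi_R\eta)\|_2^2+\|d_h^*(\chi_R\eta)\|_2^2=\|T_0(\chi_R\eta)\|_2^2\to0 .
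$$
It follows that every homogeneous component $\eta_k$ of $\eta$ satisfies $d_h\eta_k=d_h^*\eta_k=0$.

Let $k=1$. We may assume that $\eta_1$ is real. The form $\eta_1/f$ is closed, so $\eta_1=f\,dv$ with $v\in H^1_\loc$, and $\nabla\cdot(f^2\nabla v)=0$. Testing this equation with $\chi_R\arctan v$ we get
$$
\int\chi_R\,\frac{f^2|\nabla v|^2}{1+v^2}\,dx\ \leq\ \frac CR\,\|f\|_2\,\|\eta_1\|_2\to0 .
$$
Hence $\eta_1=0$.

Let $k\geq3$. By \eqref{gsr}, applied to each coefficient, and by \eqref{square} and \eqref{M-pos},
$$
\int f^2\,|\nabla(\chi_R\eta_k/f)|^2\,dx\ \leq\ \|T_0(\chi_R\eta_k)\|_2^2\to0 .
$$
Thus $\eta_k=f\xi$ with a constant $\xi\in\Lambda^k$, and $0=d_h^*\eta_k=-2\sum_j(\partial_jf)\,a_j\xi$. If $\xi\neq0$, this confines $\nabla f$ to a proper subspace of $\R^n$. Then $f$ is constant in some direction, which is impossible because $0<f\in L^2$. So $\eta=0$.
\end{proof}

The next statement is the basis of all our upper bounds.

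\begin{proposition}\label{prop-zero}
Let $h$ satisfy Assumption \ref{ass-h}. Then $T_A$ has a zero mode for every regular $A$.
\end{proposition}

\begin{proof}
Let $A^{(m)}$ equal $A$ in $\ball_m$ and zero elsewhere. Multiplication by $\sum_jA^{(m)}_j\Gamma_j$ is compact from $H^1$ to $L^2$, so adding it to $T$ does not change the index. Hence $T_{A^{(m)}}$ has a zero mode $\omega_m$ with $\|\omega_m\|_2=1$. By \eqref{virial} we have $\int U|\omega_m|^2dx\leq0$, and therefore
\begin{equation}\label{tight}
\int w_0\,|\omega_m|^2\,dx\ \geq\ c .
\end{equation}
For fixed $R$ the equation and \eqref{rellich} give
$$
\|\nabla(\chi_R\omega_m)\|_2\leq\big\|(|A|+|\nabla h|)\chi_R\omega_m\big\|_2+\|\nabla\chi_R\|_\infty\leq\tfrac12\|\nabla(\chi_R\omega_m)\|_2+C_R ,
$$
with $C_R$ independent of $m$. Thus a subsequence converges weakly in $H^1_\loc$ to some $\omega\in L^2$ with $T_A\omega=0$. By compactness \eqref{tight} passes to the limit, so $\omega\neq0$.
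\end{proof}

\section{\bf The paramagnetic inequality}\label{sec-para}

In this section we prove Theorem \ref{thm-main}. For $h=-\log f$ we have
$$
U=|\nabla h|^2-\Delta h=V-E(0,V).
$$
The implication (1)$\Rightarrow$(2) is trivial.

\subsection{Sufficiency}
\begin{proof}[\bf Proof of (3)$\Rightarrow$(1) and of the strict inequality]
If (3) holds, then $h$ satisfies Assumption \ref{ass-h}. Let $\omega$ be a normalized zero mode of $T_A$. By \eqref{split},
$$
\big(E(A,V)-E(0,V)\big)\|\chi_R\omega\|_2^2\ \leq\ \|\D_A(\chi_R\omega)\|_2^2+\int\chi_R^2\,U|\omega|^2dx .
$$
Letting $R\to\infty$ and using \eqref{cutoff} and \eqref{M-pos}, we obtain
\begin{equation}\label{gain}
E(A,V)\ \leq\ E(0,V)-\int\langle\omega,M\omega\rangle\,dx\ \leq\ E(0,V).
\end{equation}

Suppose now that $\lambda_1+\lambda_2>0$ a.e.\ and that $E(A,V)=E(0,V)$. Then $M$ is positive definite on $\Lambda^k$ for $k\geq2$, and \eqref{gain} shows that $\omega$ is a scalar function. For $v=\omega/f$ the equation $T_A\omega=0$ reads $\nabla v=iAv$. So $|v|$ is a non-zero constant, and $v\in W^{1,q}_\loc$ is continuous. Writing $v=|v|e^{i\vartheta}$ we find $A=\nabla\vartheta$. Hence the magnetic field vanishes.
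\end{proof}

\subsection{Necessity}
If $h$ is not $2$-convex, we shall raise the energy by a weak, rapidly oscillating field. Note that \eqref{gsr} does not depend on $2$-convexity.

Let $\mathfrak q$ be the closure of the form \eqref{gsr}, and let $H=-\Delta+U$ be the associated operator. Let $G$ be its reduced resolvent, which is equal to $H^{-1}$ on $f^\perp$ and to zero on $f$. Zero is an isolated eigenvalue, so $\|v\|_{H^1}^2\leq C\mathfrak q[v]$ for $v\perp f$. Hence
$$
\|g\|_*^2:=\langle g,Gg\rangle=\sup_{v\perp f}\big(2\re\langle g,v\rangle-\mathfrak q[v]\big)
$$
defines a continuous seminorm on $H^{-1}(\R^n)$. For $u\in C_0^\infty(\R^n)$ set
$$
K(u)=\|u\|_2^2-\|Z_2^*u\|_*^2-\sum_{j\neq2}\|Z_ju\|_*^2 .
$$

\begin{lemma}\label{lem-pert}
Let $u\in C_0^\infty(\R^n)$ be real and assume that
\begin{equation}\label{constraint}
\langle f,Z_ju\rangle=0\qquad\text{for all }j\neq2 .
\end{equation}
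Put $A=(0,u/f,0,\dots,0)$. Then $E(tA,V)=E(0,V)+t^2K(u)+o(t^2)$ as $t\to0$.
\end{lemma}

\begin{proof}
Write $\alpha=u/f$. Since $\alpha$ is bounded, the forms $P_{tA}[\psi]+\int U|\psi|^2dx$ define a self-adjoint holomorphic family of type (B), namely
$$
H+tL+t^2\alpha^2,\qquad L=2i\alpha\,\partial_2+i\sum_j(\partial_j\alpha)\,\gamma_j\gamma_2 .
$$
At $t=0$ the bottom of the spectrum is the isolated eigenvalue zero, with eigenspace $\{f\xi:\xi\in\C^N\}$. Since $f\partial_j\alpha=Z_ju$ and $\alpha\,\partial_2f=-h_2u$, we have
$$
L(f\xi)=i\sum_jg_j\,\gamma_j\gamma_2\xi,\qquad g_2=-Z_2^*u,\qquad g_j=Z_ju\quad(j\neq2).
$$
All $g_j$ are orthogonal to $f$, by \eqref{constraint} and because $Z_2f=0$. So the first order correction vanishes. By degenerate perturbation theory \cite[Sec.~II.2 and VII.4]{k}, the coefficients of $t^2$ in the perturbed eigenvalues are the eigenvalues of the Hermitian form
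$$
\xi\ \mapsto\ \|u\|_2^2\,|\xi|^2-\sum_{j,k}\langle g_j,Gg_k\rangle\,\langle\gamma_j\gamma_2\xi,\gamma_k\gamma_2\xi\rangle .
$$
The matrix $\langle g_j,Gg_k\rangle$ is real and symmetric. The Clifford relations therefore reduce this form to $K(u)|\xi|^2$.
\end{proof}

\begin{lemma}\label{lem-osc}
Let $\phi\in C_0^\infty(\R^n)$ be real and let $e_s(x)=e^{isx_1}$. Then, as $s\to\infty$,
\begin{equation}\label{K-limit}
s^2K(e_s\phi)\ \geq\ -2\int(h_{11}+h_{22})\,\phi^2\,dx-o(1),
\end{equation}
uniformly for $\phi$ in bounded subsets of a fixed finite-dimensional space.
\end{lemma}

\begin{proof}
We use two properties of the seminorm. First, \eqref{gsr} gives $\|Z_1v\|_2^2\leq\mathfrak q[v]$, and hence $\|Z_1^*g\|_*\leq\|g\|_2$ for $g\in L^2_c$. Second, $\|e_sF\|_*\to0$ for every $F\in L^p_c$. Indeed, $e_sF\to0$ weakly in $L^p$, and $L^p$ of a ball is compactly embedded in $H^{-1}(\R^n)$.

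Let $\zeta$ be one of the functions $Z_j\phi$, $Z_j^*\phi$. Then $\zeta\in L^{2p}_c$ and $Z_1^*\zeta\in L^p_c$. From the identity $-is\,e_s\zeta=Z_1^*(e_s\zeta)-e_sZ_1^*\zeta$ and the two properties we get
\begin{equation}\label{zeta}
s\,\|e_s\zeta\|_*\ \leq\ \|\zeta\|_2+o(1).
\end{equation}
This controls all terms of $K(e_s\phi)$ with $j\geq2$.

For $j=1$ put $v=is^{-1}e_s\phi$. A direct calculation gives
$$
Z_1(e_s\phi)=Hv+g,\qquad g=e_s\big(Z_1^*\phi-is^{-1}H\phi\big),
$$
where $H\phi=-\Delta\phi+U\phi\in L^p_c$. Since $GHv=v-\langle f,v\rangle f$, we have
$$
\|Z_1(e_s\phi)\|_*^2=\mathfrak q[v]+2\re\langle v,g\rangle-2\re\big(\langle v,f\rangle\langle f,g\rangle\big)+\|g\|_*^2 .
$$
As $\phi$ is real,
$$
\mathfrak q[v]=\|\phi\|_2^2+s^{-2}\mathfrak q[\phi],\qquad \re\langle v,g\rangle=-s^{-2}\mathfrak q[\phi].
$$
Next, $\langle v,f\rangle=o(s^{-2})$ because $f\phi\in W^{1,1}$, while $\langle f,g\rangle$ is bounded. Finally, $s\|g\|_*\leq\|Z_1^*\phi\|_2+o(1)$ by \eqref{zeta} and the second property. Altogether,
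$$
\|Z_1(e_s\phi)\|_*^2\ \leq\ \|\phi\|_2^2+s^{-2}\big(\|Z_1^*\phi\|_2^2-\mathfrak q[\phi]+o(1)\big).
$$
Combining this with \eqref{zeta} and \eqref{gsr}, we arrive at
$$
s^2K(e_s\phi)\ \geq\ \sum_{j=1,2}\big(\|Z_j\phi\|_2^2-\|Z_j^*\phi\|_2^2\big)-o(1).
$$
This is \eqref{K-limit}, since $\|Z_j\phi\|_2^2-\|Z_j^*\phi\|_2^2=4\int h_j\,\phi\,\partial_j\phi\,dx=-2\int h_{jj}\phi^2dx$. All the errors are controlled by seminorms of $\phi$ which tend to zero pointwise. This gives the uniformity.
\end{proof}

\begin{proof}[\bf Proof of (2)$\Rightarrow$(3)]
Assume that $h$ is not $2$-convex. By considering a countable dense family of planes, we find a fixed plane on which the trace of the Hessian of $h$ is negative for $x$ in a set of positive measure. A rotation replaces $(\gamma_j)$ by another representation of the same relations. So we may assume that $h_{11}+h_{22}<0$ on this set.

Take $2n-1$ small bump functions with disjoint supports, centered at Lebesgue points of $h_{11}+h_{22}$ where this function is negative. On their real span $\mathcal F$ the form $-\int(h_{11}+h_{22})\phi^2dx$ is positive definite. By Lemma \ref{lem-osc} we can fix $s$ so that $K(e_s\phi)>0$ for all $\phi\in\mathcal F\setminus\{0\}$.

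For $u=e_s\phi$, equations \eqref{constraint} impose $2n-2$ real linear conditions on $\phi$. They are therefore satisfied by some non-zero $\phi\in\mathcal F$. The operators $Z_j$, $Z_j^*$ and $G$ are real. Hence $\re u$ and $\im u$ also satisfy \eqref{constraint}, and
$$
K(\re u)+K(\im u)=K(u)>0 .
$$
Lemma \ref{lem-pert} now provides a continuous, compactly supported $A$ with $E(A,V)>E(0,V)$.

It remains to make $A$ smooth. We have $|P_A[\psi]^{1/2}-P_{A'}[\psi]^{1/2}|\leq\|A-A'\|_\infty\|\psi\|_2$, and almost minimizers in \eqref{energy} are bounded in $H^1$ when the vector potential stays bounded. Thus $E(\cdot,V)$ is continuous under uniform convergence, and a mollification of $A$ violates (2).
\end{proof}

\subsection{Examples}\label{sec-examples}
We now check condition (3) in several cases.

\subsubsection*{Example 1}
Let $V=-Z/r$ with $Z>0$. Up to a constant, $h=Zr/(n-1)$, so that
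$$
\lambda_1+\lambda_2=\frac{Z}{(n-1)\,r}>0 .
$$
Hence $E(A,V)<-Z^2/(n-1)^2$ for every regular $A$ with non-zero field.

\subsubsection*{Example 2}
Let $V$ be convex and let $V(x)\to\infty$ as $|x|\to\infty$. By a theorem of Brascamp and Lieb \cite[Theorem 6.1]{bl} the ground state is log-concave. Thus $h$ is convex, and \eqref{para} holds for all regular $A$.

\subsubsection*{Example 3}
Let $n=2$, and let $V$ be radial, non-decreasing and satisfy Assumption \ref{ass-V}. The function $rf'$ vanishes at zero and $(rf')'=rUf$. If $rf'$ were positive at some point, then $U\geq0$ from that point on, and $f$ would keep increasing. Hence $y=h'\geq0$.

Suppose that $y(r_0)^2<U(r_0)$ for some $r_0>0$. For $r>r_0$ we have
$$
y'=y^2-U-y/r\ \leq\ y^2-U(r_0),
$$
which forces $y$ to become negative. This contradiction shows that $\Delta h=y^2-U\geq0$. So \eqref{para} holds for all regular $A$.

\subsubsection*{Example 4}
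Let $V$ satisfy Assumption \ref{ass-V}, and suppose that $V$ is even, continuous near zero, and $V(0)>E(0,V)$. Then $h$ is $C^1$ near zero and $\nabla h(0)=0$. So $\Delta h=|\nabla h|^2-U<0$ near zero, and $h$ is not $2$-convex. Hence some smooth compactly supported field violates \eqref{para}. In $\R^3$ this applies to the molecular potential $-Z|x-x_0|^{-1}-Z|x+x_0|^{-1}$ as soon as $|x_0|\geq8/Z$, since $E(0,V)<-Z^2/4$.

\section{\bf Hardy inequalities}\label{sec-hardy}

\subsection{Proof of Theorem \ref{thm-hardy}}
\begin{proof}
Put $b=(n-2)/2>0$ and $t=\log r$; a dot denotes $d/dt$. Suppose that \eqref{hardy-n} holds with $\rho\neq0$. Then $w(t)=\min\{1,r^2\rho(r)\}$ has positive integral over some interval $[t_1,t_2]$.

We construct a non-decreasing, locally Lipschitz function $y$ on $\R$. On $[t_1,t_2]$ let $\dot y=w$. We choose the initial value so that $-b<y(t_1)<0<y(t_2)$ and so that $y$ has only one zero; the latter requirement excludes at most countably many values. For $t<t_1$ we solve $\dot y=y^2/2$ backwards until $y$ reaches $-b$, which happens in finite time, and from there on we put $y=-b$. For $t>t_2$ we solve $\dot y=\min\{y^2/2,\,y\}$. Then $y=\kappa r$ for large $r$, with some $\kappa>0$.

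Define a radial function $h\in W^{2,\infty}_\loc(\R^n)$ by $rh'(r)=b+y$. Its Hessian has the eigenvalue $(b+y)/r^2\geq0$ with multiplicity $n-1$, and the eigenvalue $(\dot y-b-y)/r^2$. Since $\dot y\geq0$, the function $h$ is $2$-convex. Moreover,
$$
U=\frac{y^2-\dot y-b^2}{r^2},\qquad\text{and hence}\qquad U+\frac{b^2}{r^2}+\rho\ \geq\ \frac{y^2}{2r^2}\,.
$$
At infinity $h'\to\kappa$ and $U\to\kappa^2$, so Assumption \ref{ass-h} is satisfied.

Let $\omega$ be a zero mode of $T_A$. By \eqref{split} we can apply \eqref{hardy-n} to $\chi_R\omega$. Using \eqref{M-pos} and \eqref{cutoff} we find
$$
\int\frac{y^2}{2r^2}\,|\omega|^2dx\ \leq\ \liminf_{R\to\infty}\Big(\|\D_A(\chi_R\omega)\|_2^2+\int\chi_R^2\,U|\omega|^2dx\Big)\ \leq\ 0 .
$$
Since $y\neq0$ almost everywhere, $\omega=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-plane}}
We first rewrite Proposition \ref{prop-zero} in terms of the two spin components.

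\begin{lemma}\label{lem-system}
Let $n=2$, let $h$ satisfy Assumption \ref{ass-h} and let $A$ be regular. Then there exist $u_+,u_-\in L^2\cap H^1_\loc(\R^2)$, not both zero, such that
\begin{equation}\label{system}
(\partial_1^A\pm i\partial_2^A)\,u_\pm=-(h_1\pm ih_2)\,u_\mp
\end{equation}
and
\begin{equation}\label{virial-2}
\int|\nabla h|^2\big(|u_+|^2+|u_-|^2\big)\,dx=\int\Delta h\,\re(\overline{u_+}\,u_-)\,dx<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write a zero mode as $\omega=\omega_0+\omega_2\,dx_1\wedge dx_2$. The two components of the equation $T_A\omega=0$ are
$$
(\partial_1^A+h_1)\omega_0+(\partial_2^A-h_2)\omega_2=0,\qquad(\partial_2^A+h_2)\omega_0-(\partial_1^A-h_1)\omega_2=0 .
$$
For $u_\pm=\omega_0\mp i\omega_2$ they become \eqref{system}. Furthermore,
$$
2|\omega|^2=|u_+|^2+|u_-|^2,\qquad\langle\omega,M\omega\rangle=2\Delta h\,|\omega_2|^2,\qquad|\omega_0|^2-|\omega_2|^2=\re(\overline{u_+}\,u_-).
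$$
So \eqref{virial-2} is a restatement of \eqref{virial}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-plane}]
Put $\rho=\sqrt{\rho_+\rho_-}$ and suppose that some $\phi\in C_0^\infty(\Omega)$ violates \eqref{hardy-mean}. The forms $P_A^\pm$ and the Dirichlet integral are invariant under a conformal change of variables $F$, provided $A$ is pulled back as a one-form. All the weights are then multiplied by $|F'|^2$. By the Riemann mapping theorem and a dilation we may thus assume that $\Omega=\ball_R$ with $1<R\leq\infty$, and that $\phi\in C_0^\infty(\ball_1)$. Fix $R'\in(1,R)$ and redefine $A$ as zero outside $\ball_{R'}$. Inequalities \eqref{hardy-pm} remain valid on $H^1_c(\ball_{R'})$.

By monotone convergence $\phi$ still violates \eqref{hardy-mean} when $\rho$ is replaced by a suitable bounded function $0\leq\tilde\rho\leq\rho$ with compact support in $\ball_1$. Hence the lowest Dirichlet eigenvalue $\mu$ of the problem
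$$
-\Delta f_0=\mu\,\tilde\rho\,f_0\qquad\text{in }\ball_1
$$
satisfies $0<\mu<1$. The eigenfunction $f_0>0$ lies in $W^{2,p}(\ball_1)$ for all $p<\infty$. Near the unit circle it is harmonic and smooth up to the boundary. By Hopf's lemma the smooth function $g(\theta)=-\partial_rf_0(1,\theta)$ is positive. For $\eps>0$ set
$$
h=\begin{cases}-\log(f_0+\eps)&\text{if }r\leq1,\\[2pt] -\log\eps+\eps^{-1}k&\text{if }r>1,\end{cases}
\qquad k=g(\theta)(r-1)+\|g''\|_\infty(r-1)^2 .
$$
This function is $C^1$ across the unit circle, and so $h\in W^{2,p}_\loc(\R^2)$. In $\ball_1$ we have
$$
\Delta h=|\nabla h|^2+\mu\tilde\rho\,\frac{f_0}{f_0+\eps}\,.
$$
For $r>1$ we have $0\leq\Delta k\leq C$ and $|\nabla k|\geq\partial_rk\geq\min g>0$. Consequently, for small $\eps$ the function $h$ satisfies Assumption \ref{ass-h}, and
\begin{equation}\label{h-bounds}
0\leq\Delta h\leq|\nabla h|^2+\mu\tilde\rho\quad\text{in }\R^2,\qquad|\nabla h|\geq\eps^{-1}\min g\quad\text{for }r>1 .
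\end{equation}

Let $u_\pm$ be given by Lemma \ref{lem-system} and put $X_\pm=\big\||\nabla h|\,u_\pm\big\|_2$. We claim that $X_+^2+X_-^2>0$. Otherwise $u_\pm$ vanish for $r>1$, and $(\partial_1^A\pm i\partial_2^A)u_\pm=0$. The Cauchy transform provides $\sigma_\pm\in W^{1,q}_\loc$ with $(\partial_1\pm i\partial_2)\sigma_\pm=i(A_1\pm iA_2)$. The functions $e^{-\sigma_\pm}u_\pm$ are then holomorphic and antiholomorphic, respectively, and have compact support. So $u_\pm=0$, which is excluded.

Fix $\zeta\in C_0^\infty(\ball_{R'})$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $\ball_1$. By \eqref{hardy-pm}, \eqref{system} and the second bound in \eqref{h-bounds},
$$
\Big(\int_{\ball_1}\rho_\pm|u_\pm|^2dx\Big)^{1/2}\ \leq\ P_A^\pm[\zeta u_\pm]^{1/2}\ \leq\ X_\mp+C\eps X_\pm ,
$$
with $C$ independent of $\eps$. Now \eqref{virial-2}, the first bound in \eqref{h-bounds} and the Cauchy--Schwarz inequality yield
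\begin{align*}
X_+^2+X_-^2&\leq X_+X_-+\mu\int_{\ball_1}\sqrt{\rho_+\rho_-}\,|u_+||u_-|\,dx\\
&\leq X_+X_-+\mu\,(X_-+C\eps X_+)(X_++C\eps X_-)\\
&\leq\tfrac12\big(1+\mu(1+C\eps)^2\big)\,(X_+^2+X_-^2).
\end{align*}
Since $\mu<1$, this is impossible for small $\eps$.
\end{proof}

\subsection{A singular field}\label{sec-singular}
Here we show that the exponent in \eqref{regular} cannot be lowered in Theorem \ref{thm-plane}. Following \cite[Example 1]{kr}, let $B=b_0\,r^{-2}|\log r|^{-2}$ for $r\leq e^{-1}$ and $B=0$ otherwise. We take $\frac12<b_0<1$. In the variable $t=\log r$ the normalized flux through $\ball_r$ is $\beta=b_0/|t|$ for $t\leq-1$, and $\beta=b_0$ for $t>-1$. The vector potential $A=\beta\,r^{-2}(-x_2,x_1)$ belongs to $L^2_\loc(\R^2)$.

For $u=\sum_mu_m(t)e^{im\theta}\in C_0^\infty(\R^2\setminus\{0\})$ we have
$$
P_A^-[u]\ \geq\ P_A^+[u]=2\pi\sum_{m}I_m,\qquad I_m=\int_\R|\dot u_m-(m-\beta)u_m|^2\,dt .
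$$
If $m\neq0$, then $m-\beta$ has a fixed sign and $|m-\beta|\geq1-b_0$. Pairing $\dot u_m-(m-\beta)u_m$ with $u_m$ gives $I_m\geq(1-b_0)^2\int|u_m|^2dt$. For $m=0$ let $z$ solve $\dot z=-\beta z$ with $z=|t|^{b_0}$ for $t\leq-1$. Then
$$
|u_0(t)|^2\ \leq\ I_0\,z(t)^2\int_{-\infty}^tz(\tau)^{-2}\,d\tau ,
$$
and the integral converges because $b_0>\frac12$. Therefore $P_A^\pm[u]\geq c\int_{1<r<2}|u|^2dx$ with some $c>0$. Since $A\in L^2_\loc$, logarithmic cutoffs at the origin extend this bound to $C_0^\infty(\R^2)$. Thus \eqref{hardy-pm} holds on $\R^2$ with $\rho_+=\rho_-\neq0$, while \eqref{hardy-mean} fails.

\section{\bf Eigenvalues of magnetic operators in domains}\label{sec-application}

We finish with two consequences for Dirichlet problems. For an open set $\Omega\subseteq\R^n$ let $E_\Omega(A,V)$ be the infimum in \eqref{energy} restricted to $C_0^\infty(\Omega,\C^N)$. Thus $E_\Omega(0,0)$ is the bottom of the spectrum of the Dirichlet Laplacian. For planar domains, lower bounds on $E_\Omega(A,0)$ and its strong field behavior were studied in \cite{ekp,hks}. The following upper bound is uniform in the field, and it is attained at $A=0$.

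\begin{theorem}\label{thm-domain}
Let $A$ be regular in $\Omega$. The inequality $E_\Omega(A,V)\leq E_\Omega(0,V)$ holds in each of the following cases:
\begin{enumerate}
\item $\Omega\subseteq\R^n$ is convex and $V:\R^n\to\R$ is convex;
\item $\Omega\subseteq\R^2$ is a simply connected domain and $V=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (2) is Theorem \ref{thm-plane} with the constant weights $\rho_\pm=E_\Omega(A,0)$.

In case (1) take a normalized $\phi\in C_0^\infty(\Omega)$ and put $\mathcal E=\int(|\nabla\phi|^2+V|\phi|^2)\,dx$. Let $F\subset\Omega$ be the convex hull of the support of $\phi$, and redefine $A$ as zero outside the compact set $F$. The potentials
$$
V_m=V+m\dist(\cdot,F)^2,\qquad m\geq1,
$$
are convex and tend to infinity. By Example 2 we have $E(A,V_m)\leq E(0,V_m)\leq\mathcal E$. Hence there are normalized $\psi_m$ such that
$$
P_A[\psi_m]+\int V_1|\psi_m|^2dx+(m-1)\int\dist(x,F)^2|\psi_m|^2dx\ \leq\ \mathcal E+\frac1m\,.
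$$
Since $V_1$ is bounded below, \eqref{rellich} shows that $(\psi_m)$ is bounded in $H^1$. A subsequence converges weakly in $H^1$, strongly in $L^2$ and almost everywhere to a normalized $\psi$ which vanishes outside $F$. By lower semicontinuity and Fatou's lemma, $P_A[\psi]+\int V|\psi|^2dx\leq\mathcal E$. As $\psi\in H^1_c(\Omega,\C^N)$, it follows that $E_\Omega(A,V)\leq\mathcal E$. It remains to minimize over $\phi$.
\end{proof}

\begin{remark}
Apply Theorem \ref{thm-domain} to disjoint balls whose radii tend to infinity. This shows that zero lies in the essential spectrum of the Pauli operator on $\R^n$ for every regular $A$. In particular the magnetic Dirac operator never has compact resolvent, a question studied in \cite{hnw}. For smooth $A$ this qualitative fact is also within reach of the method of \cite{vw}. What Theorem \ref{thm-domain} adds is the optimal constant.
\end{remark}

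Our last result concerns the spinless operator. Let $\lambda(B,\Omega)$ be the bottom of the spectrum of $(i\nabla+A)^2$ with a constant field $B$ and Dirichlet conditions in $\Omega\subseteq\R^2$. Lieb's theorem for constant fields \cite{ahs} gives $\lambda(B,\Omega)\leq\lambda(0,\Omega)+|B|$. In a domain without holes the two terms add in quadrature.

\begin{theorem}\label{thm-constant}
For every simply connected domain $\Omega\subseteq\R^2$ and every $B\in\R$,
$$
\lambda(B,\Omega)\ \leq\ \sqrt{\lambda(0,\Omega)^2+B^2}\,.
$$
\end{theorem}

\begin{proof}
Since $P_A^\pm\geq0$, equation \eqref{P-pm} gives $\lambda(B,\Omega)\geq|B|$. The claim now follows from Corollary \ref{cor-spinless} with the constant weight $\rho=\lambda(B,\Omega)$.
\end{proof}

\begin{thebibliography}{HNW}

\bibitem[AHS]{ahs} J.~Avron, I.~Herbst, B.~Simon: Schr\"odinger operators with magnetic fields. I. General interactions. \emph{Duke Math. J.} {\bf 45} (1978), 847--883.

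\bibitem[ASe]{ase} J.~Avron, R.~Seiler: Paramagnetism for nonrelativistic electrons and Euclidean massless Dirac particles. \emph{Phys. Rev. Lett.} {\bf 42} (1979), 931--934.

\bibitem[ASi]{asi} J.~Avron, B.~Simon: A counterexample to the paramagnetic conjecture. \emph{Phys. Lett. A} {\bf 75} (1979), 41--42.

\bibitem[BEL]{bel} A.~A.~Balinsky, W.~D.~Evans, R.~T.~Lewis: Sobolev, Hardy and CLR inequalities associated with Pauli operators in $\R^3$. \emph{J. Phys. A} {\bf 34} (2001), L19--L23.

\bibitem[BL]{bl} H.~J.~Brascamp, E.~H.~Lieb: On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} {\bf 22} (1976), 366--389.

\bibitem[CK]{ck} C.~Cazacu, D.~Krej\v{c}i\v{r}\'{\i}k: The Hardy inequality and the heat equation with magnetic field in any dimension. \emph{Comm. Partial Differential Equations} {\bf 41} (2016), 1056--1088.

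\bibitem[EKP]{ekp} T.~Ekholm, H.~Kova\v{r}\'{\i}k, F.~Portmann: Estimates for the lowest eigenvalue of magnetic Laplacians. \emph{J. Math. Anal. Appl.} {\bf 439} (2016), 330--346.

\bibitem[Er]{e} L.~Erd\H{o}s: Dia- and paramagnetism for nonhomogeneous magnetic fields. \emph{J. Math. Phys.} {\bf 38} (1997), 1289--1317.

\bibitem[FMV]{fmv} R.~L.~Frank, S.~Morozov, S.~Vugalter: Weakly coupled bound states of Pauli operators. \emph{Calc. Var. Partial Differential Equations} {\bf 40} (2011), 253--271.

\bibitem[HL]{hl} F.~R.~Harvey, H.~B.~Lawson: $p$-convexity, $p$-plurisubharmonicity and the Levi problem. \emph{Indiana Univ. Math. J.} {\bf 62} (2013), 149--169.

\bibitem[HKS]{hks} B.~Helffer, H.~Kova\v{r}\'{\i}k, M.~P.~Sundqvist: On the semiclassical analysis of the ground state energy of the Dirichlet Pauli operator III: magnetic fields that change sign. \emph{Lett. Math. Phys.} {\bf 109} (2019), 1533--1558.

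\bibitem[HNW]{hnw} B.~Helffer, J.~Nourrigat, X.~P.~Wang: Sur le spectre de l'\'equation de Dirac (dans $\R^3$ ou $\R^2$) avec champ magn\'etique. \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 22} (1989), 515--533.

\bibitem[He]{he} M.~Herzlich: Extremality for the Vafa--Witten bound on the sphere. \emph{Geom. Funct. Anal.} {\bf 15} (2005), 1153--1161.

\bibitem[HSS]{hss} H.~Hogreve, R.~Schrader, R.~Seiler: A conjecture on the spinor functional determinant. \emph{Nuclear Phys. B} {\bf 142} (1978), 525--534.

\bibitem[Ka]{k} T.~Kato: \emph{Perturbation Theory for Linear Operators.} Second edition, Springer, 1976.

\bibitem[KR]{kr} H.~Kova\v{r}\'{\i}k, P.~C.~Rossaro: Magnetic Hardy inequalities with singular integral weights. arXiv:2602.15665 (2026).

\bibitem[LW]{lw} A.~Laptev, T.~Weidl: Hardy inequalities for magnetic Dirichlet forms. \emph{Oper. Theory Adv. Appl.} {\bf 108} (1999), 299--305.

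\bibitem[Ll]{ll} M.~Llarull: Sharp estimates and the Dirac operator. \emph{Math. Ann.} {\bf 310} (1998), 55--71.

\bibitem[Si]{s} B.~Simon: Schr\"odinger semigroups. \emph{Bull. Amer. Math. Soc.} {\bf 7} (1982), 447--526.

\bibitem[VW]{vw} C.~Vafa, E.~Witten: Eigenvalue inequalities for fermions in gauge theories. \emph{Comm. Math. Phys.} {\bf 95} (1984), 257--276.

\bibitem[We]{w} T.~Weidl: Remarks on virtual bound states for semi-bounded operators. \emph{Comm. Partial Differential Equations} {\bf 24} (1999), 25--60.

\bibitem[Wi]{wi} E.~Witten: Supersymmetry and Morse theory. \emph{J. Differential Geom.} {\bf 17} (1982), 661--692.

\end{thebibliography}

\end{document}
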